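\documentclass[oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Classification of Affine Biclosed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barkley and Speyer, and independently Dyer, showed that the biclosed sets of
an affine root system are indexed by triples: a face of the finite Coxeter
fan, a union of components of the subsystem orthogonal to that face, and an
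element of the reflection group of that subsystem. We give a short, type
uniform proof, which computes the triple from explicit sums of roots. The
proof uses neither the classification of biclosed sets in finite root systems
nor the theorem that finite biclosed sets are inversion sets.
\end{abstract}

\maketitle

\section{Main result}

This note gives a new proof of the classification of biclosed sets in affine
type. We begin with the statement and its history, leaving our conventions to
Section~\ref{sec:background}.

Let $\Phi_0$ be a finite crystallographic root system, and let
$\Phi=\{\alpha+k\delta:\alpha\in\Phi_0,\ k\in\ZZ\}$ be its affine root system,
with positive roots $\Phi^+$. A set $B\subseteq\Phi^+$ is \newword{closed} if
it contains every root in $\RR_{>0}\beta_1+\RR_{>0}\beta_2$ whenever it
contains $\beta_1$ and $\beta_2$. It is \newword{biclosed} if both $B$ and
$\Phi^+\setminus B$ are closed.

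Given a face $F$ of the Coxeter fan of $\Phi_0$, choose $f$ in its relative
interior and put $\Phi_F=\{\beta\in\Phi:(f,\beta)=0\}$. The reflections in
these roots generate a group $W_F$. A \newword{triple} $(F,\Phi',w)$ consists
of a face $F$, a possibly empty union $\Phi'$ of irreducible components of
$\Phi_F$, and an element $w\in W_F$. Writing $N(w)$ for the inversion set of
$w$ and $\oplus$ for symmetric difference, we set
\[
B(F,\Phi',w)=\Big(\{\beta\in\Phi^+:(f,\beta)<0\}\sqcup(\Phi'\cap\Phi^+)\Big)
\oplus\big(N(w)\cap\Phi_F\big).
\]

\begin{theorem}[Barkley--Speyer, Dyer]\label{thm:main}
The map $(F,\Phi',w)\mapsto B(F,\Phi',w)$ is a bijection from the set of
triples onto the set of biclosed subsets of $\Phi^+$. Two biclosed sets have
finite symmetric difference if and only if their triples have the same $F$ and
the same $\Phi'$.
\end{theorem}

This is \cite[Theorem~1.1]{BS}, with the refinement given in Section~4 of that
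paper. It was also obtained in unpublished work of Dyer, which we know only
through the accounts in \cite{BS} and \cite[\S2]{Wang}. The biclosed sets that
come from infinite reduced words had been studied earlier (see, e.g.,
\cite{CP,Ito}).

The only published proof that we know is the one in \cite{BS}. It sends $B$ to
a limiting biclosed subset of $\Phi_0$, and identifies the limit by the
classification of \DJ okovi\'c, Check and H\'ee~\cite{DCH}, after a check in
each rank two type to match the definitions. It then describes the sets with a
given limit, using an action of $W_F$ on biclosed sets and the theorem that
finite biclosed sets are inversion sets \cite[Lemma~4.1]{Dyer}.

We replace all of these ingredients by one elementary inequality,
Lemma~\ref{lem:key}. From $B$ we write down two vectors $f$ and $g$ and a
self-adjoint operator $Q$, each a sum over $\Phi_0$. Two applications of the
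inequality show that $f$ lies in the relative interior of $F$, that the
negative eigenvalues of $Q$ select $\Phi'$, and that $Q^{-1}g$ lies in the
alcove of $w$, where $Q$ is inverted on its nonzero eigenspaces. The only
results we quote are two textbook facts, (A) and (B) in
Section~\ref{sec:background}.

Several parts of the argument have precedents. The preliminary steps follow
\cite{BS} and are reproved here: Lemma~\ref{lem:triangle} is the doubling
criterion of that paper, our function $p$ records its limiting set $B_\infty$,
and the first paragraph of the proof of Proposition~\ref{prop:easy} adapts its
argument for $w=e$. Summing roots is a classical way to recover an object from
its inversions. It appears in the score vector of a tournament~\cite{Moon}, in
the identity $\rho-w\rho=\sum_{\beta\in N(w)}\beta$ for the Weyl vector
$\rho$~\cite{Kostant}, and in the degree sequences of affine inversion
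graphs~\cite{BB}. The closest relative of Lemma~\ref{lem:key} that we know is
in \cite[\S3]{Wang}, where Wang uses the same pairing of roots to show that
Dyer's twisted length functions diverge along a family of parallel
reflections. What is new here is the derivation of the classification from
such sums, in Proposition~\ref{prop:hard}.

Section~\ref{sec:example} explains the idea in type $A$ and is not needed for
the proof. Section~\ref{sec:background} restates the problem in terms of
signs, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Motivating example: Tournaments}\label{sec:example}

A set $B$ of positive roots of type $A_{n-1}$ defines a tournament on
$\{1,\dots,n\}$: for $i<j$, player $j$ beats player $i$ exactly when
$e_i-e_j\in B$. The set is biclosed precisely when the tournament has no
$3$-cycle. In that case the players can be ranked by their scores. Indeed, if
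$i$ beats $j$, then $i$ also beats everyone whom $j$ beats, so $i$ has the
higher score. The vector of wins minus losses is the sum of the roots
$e_i-e_j$ for which $i$ beats $j$. The comparison we just made pairs the root
$e_i-e_\ell$ with $e_j-e_\ell$, its reflection in $e_i-e_j$.

In affine type, no single score vector can work. Consider the following
variant of \cite[Example~6.13]{BS}, in type $\widetilde A_3$:
\begin{equation}\label{eq:example}
B=\{e_i-e_j+k\delta\in\Phi^+ : i\in\{3,4\}\}.
\end{equation}
This set is biclosed, but no linear functional separates it from its
complement, since
\[
(e_1-e_2)+(e_2-e_1+\delta)=(e_3-e_4)+(e_4-e_3+\delta).
\]

We therefore let the score vector depend on a point $y$. We regard roots as
affine functions, and count only those whose value at $y$ lies in $[-m,m]$.
Reflections in hyperplanes through $y$ preserve this finite set, so the
tournament argument applies to the roots vanishing at $y$. For a lattice point
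$y$ and large $m$, the score vector turns out to be $g+mf-Qy$. The three
coefficients in this expression give the three entries of the triple.

\section{Background}\label{sec:background}

\subsection{Roots and alcoves}
Let $\Phi_0$ be a finite reduced crystallographic root system spanning a
Euclidean space $V_0$, which we identify with its dual. Each $f\in V_0$ lies
in the relative interior of a unique face of the Coxeter fan. Specifying this
face amounts to specifying $\sgn(f,\alpha)\in\{-1,0,1\}$ for all
$\alpha\in\Phi_0$.

Put $V=V_0\oplus\RR\delta$, let $\pi:V\to V_0$ be the projection, and extend
the inner product by $(u,v)=(\pi u,\pi v)$. The root $\alpha+k\delta$ is
positive if $k>0$, or if $k=0$ and $\alpha\in\Phi_0^+$. The reflection in
$\beta\in\Phi$ is
\[
t_\beta(v)=v-\frac{2(v,\beta)}{(\beta,\beta)}\,\beta .
\]
These reflections permute $\Phi$ and generate the affine Weyl group $W$. The
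\newword{components} of $\Phi_F$ are the connected components of the graph on
$\Phi_F$ which joins non-orthogonal roots.

We regard $\beta=\alpha+k\delta$ as the affine function
$\beta(x)=(x,\alpha)+k$ on $V_0$. Then $W$ acts on $V_0$, with
$\beta(wx)=(w^{-1}\beta)(x)$. Fix a point $x_0$ of the fundamental alcove, so
that $\beta(x_0)>0$ for all $\beta\in\Phi^+$. The inversion set of $w$ is the
finite set $N(w)=\{\beta\in\Phi^+:\beta(wx_0)<0\}$.

An \newword{$F$-alcove} is a connected component of
$\{x\in V_0:\beta(x)\ne0\text{ for all }\beta\in\Phi_F\}$. It is determined by
the signs which the roots of $\Phi_F$ take on it. We use the following
standard facts.
\begin{enumerate}
\item[(A)] The group $W_F$, being the affine Weyl group of the finite root
system $\Phi_F\cap\Phi_0$, acts simply transitively on the $F$-alcoves
\cite[V.3.2, VI.2.1]{Bourbaki}.
\item[(B)] Every $\alpha\in\Phi_0$ belongs to a base of $\Phi_0$, and every
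root of $\Phi_0$ is an integer combination of the elements of any base
\cite[VI.1.5, VI.1.6]{Bourbaki}.
\end{enumerate}

\subsection{Sign functions}
The \newword{sign function} of a set $B\subseteq\Phi^+$ is the map
$\eps:\Phi\to\{\pm1\}$ which equals $-1$ on $B$, equals $1$ on
$\Phi^+\setminus B$, and satisfies $\eps(-\beta)=-\eps(\beta)$. The sign
function of $B(F,\Phi',w)$ is
\begin{equation}\label{eq:sign}
\eps(\beta)=
\begin{cases}
\sgn(f,\beta) & \text{if } \beta\notin\Phi_F,\\
\sgn\beta(x) & \text{if } \beta\in\Phi_F\setminus\Phi',\\
-\sgn\beta(x) & \text{if } \beta\in\Phi',
\end{cases}
\end{equation}
where $f$ is in the relative interior of $F$ and $x$ is any point of the
$F$-alcove containing $wx_0$. Indeed, on $\Phi^+$ this restates the definition
of $B(F,\Phi',w)$, and both sides are odd in $\beta$.

We say that three roots $\beta_1,\beta_2,\beta_3\in\Phi$, not necessarily
distinct, form a \newword{triangle} if $a_1\beta_1+a_2\beta_2+a_3\beta_3=0$
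for some $a_1,a_2,a_3>0$.

\begin{lemma}\label{lem:triangle}
A set $B\subseteq\Phi^+$ is biclosed if and only if its sign function is not
constant on any triangle.
\end{lemma}

\begin{proof}
Evaluating at $x_0$ shows that a triangle contains both a positive and a
negative root. So, up to reordering and overall negation, the triangles are
the lists $\beta_1,\beta_2,-\gamma$ with $\beta_1,\beta_2,\gamma\in\Phi^+$ and
$\gamma\in\RR_{>0}\beta_1+\RR_{>0}\beta_2$. The function $\eps$ is constant on
such a list exactly when $\eps(\beta_1)=\eps(\beta_2)\ne\eps(\gamma)$, which
is what the definition of a biclosed set forbids.
\end{proof}

Suppose that $B$ is biclosed, and let $\eta\in\Phi_0$. For $i<j<\ell$, the
roots $\eta+i\delta$, $\eta+\ell\delta$ and $-(\eta+j\delta)$ form a triangle.
Hence the sequence $j\mapsto\eps(\eta+j\delta)$ changes sign at most once, and
we may define
\[
p(\eta)=\lim_{j\to\infty}\eps(\eta+j\delta).
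\]
Since $\eps$ is odd, the limit as $j\to-\infty$ is $-p(-\eta)$. There is
therefore an integer $c(\eta)$ such that
\begin{equation}\label{eq:string}
\sum_{j=-a}^{b}\eps(\eta+j\delta)=c(\eta)+b\,p(\eta)-a\,p(-\eta)
\qquad\text{for all sufficiently large integers $a$ and $b$.}
\end{equation}

\section{The classification of biclosed sets}\label{sec:proof}

\subsection{From triples to biclosed sets}
We start with the easy half of the theorem.

\begin{proposition}\label{prop:easy}
The set $B(F,\Phi',w)$ is biclosed and determines the triple $(F,\Phi',w)$.
Two such sets have finite symmetric difference if and only if they have the
same $F$ and $\Phi'$.
\end{proposition}

\begin{proof}
Suppose that the function \eqref{eq:sign} takes a constant value $s$ on a
triangle, with relation $\sum a_i\beta_i=0$. The numbers $s\cdot(f,\beta_i)$
are nonnegative and a positive combination of them vanishes, so all three
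roots lie in $\Phi_F$. Pairing the relation with $\beta_i$ shows that no
$\beta_i$ is orthogonal to both of the others, so all three lie in one
component. Then the numbers $\beta_i(x)$ are all positive or all negative,
contradicting $\sum a_i\beta_i(x)=0$. Thus $B(F,\Phi',w)$ is biclosed.

In the three cases of \eqref{eq:sign}, the value of $p(\alpha)$ is
$\sgn(f,\alpha)$, $1$ and $-1$ respectively. So
$\sgn(f,\alpha)=\frac12\big(p(\alpha)-p(-\alpha)\big)$ for all
$\alpha\in\Phi_0$, and $\alpha+k\delta\in\Phi'$ exactly when
$p(\alpha)=p(-\alpha)=-1$. Hence $p$ determines $F$ and $\Phi'$. Given these,
\eqref{eq:sign} determines the $F$-alcove containing $wx_0$, and so determines
$w$ by (A). Finally, sets with finite symmetric difference have the same $p$,
hence the same $F$ and $\Phi'$. The converse holds because inversion sets are
finite.
\end{proof}

\subsection{The score inequality}
From now on, $B$ is an arbitrary biclosed set and $\eps$ is its sign function.
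For a finite set $X\subset\Phi$, put
\[
S(X)=\sum_{\gamma\in X}\eps(\gamma)\,\pi(\gamma)\in V_0 .
\]

\begin{lemma}\label{lem:key}
If $\beta\in\Phi$ and $t_\beta X=X$, then $\eps(\beta)\,(S(X),\beta)\ge0$. If
equality holds, then $\eps(t_\beta\gamma)=\eps(\gamma)$ for all $\gamma\in X$.
\end{lemma}

\begin{proof}
Roots orthogonal to $\beta$ are fixed by $t_\beta$ and contribute nothing. The
other roots of $X$ fall into pairs $\{\gamma,t_\beta\gamma\}$ with
$(\gamma,\beta)>0$, and such a pair contributes
\[
\eps(\beta)\,\big(\eps(\gamma)-\eps(t_\beta\gamma)\big)\,(\gamma,\beta).
\]
If this were negative, we would have
$\eps(\beta)=\eps(t_\beta\gamma)=\eps(-\gamma)$. But $\gamma-t_\beta\gamma$ is
a positive multiple of $\beta$, so $\beta$, $t_\beta\gamma$ and $-\gamma$ form
a triangle, contrary to Lemma~\ref{lem:triangle}. So each contribution is
nonnegative, and it vanishes only if $\eps(t_\beta\gamma)=\eps(\gamma)$.
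\end{proof}

\subsection{From biclosed sets to triples}
Define vectors $f,g\in V_0$ and a self-adjoint operator $Q$ on $V_0$ by
\[
f=\sum_{\eta\in\Phi_0}p(\eta)\,\eta,\qquad
g=\frac12\sum_{\eta\in\Phi_0}c(\eta)\,\eta,\qquad
Qv=\sum_{\eta\in\Phi_0}p(\eta)\,(v,\eta)\,\eta .
\]
Let $F$ be the face containing $f$ in its relative interior.

\begin{proposition}\label{prop:hard}
We have $B=B(F,\Phi',w)$ for some union $\Phi'$ of components of $\Phi_F$ and
some $w\in W_F$.
\end{proposition}

\begin{proof}
Let $\beta=\alpha+k\delta$ be any root. By (B), we can choose $y\in V_0$ which
has integer inner product with every root of $\Phi_0$ and has $(y,\alpha)=-k$.
Then $\beta(y)=0$, so $(t_\beta\gamma)(y)=\gamma(y)$ for all $\gamma\in\Phi$.
Hence, for every positive integer $m$, the reflection $t_\beta$ preserves the
finite sets
\[
L=\{\gamma\in\Phi:\gamma(y)=m\}\qquad\text{and}\qquad
X=\{\gamma\in\Phi:-m\le\gamma(y)\le m\}.
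\]
We take $m$ large and apply Lemma~\ref{lem:key} to each of them.

\smallskip
\textbf{Step 1: The set $L$.}
The roots of $L$ are $\eta+(m-(y,\eta))\delta$, one for each $\eta\in\Phi_0$.
As $m$ is large, $\eps$ takes the value $p(\eta)$ on this root, so $S(L)=f$.
The lemma gives $\eps(\beta)(f,\beta)\ge0$, and therefore
\begin{equation}\label{eq:outside}
\eps(\beta)=\sgn(f,\beta)\qquad\text{if }\beta\notin\Phi_F .
\end{equation}
Assume from now on that $\beta\in\Phi_F$. Then equality holds in the lemma.
Since $\pi\circ t_\beta=t_\alpha\circ\pi$, we get $p(t_\alpha\eta)=p(\eta)$
for all $\eta\in\Phi_0$. It follows that $Q$ commutes with $t_\alpha$, so it
preserves the $(-1)$-eigenspace $\RR\alpha$ of $t_\alpha$. Write
$Q\alpha=\lambda_\alpha\alpha$.

\smallskip
\textbf{Step 2: The set $X$.}
The root $\eta+j\delta$ lies in $X$ exactly when
$-m-(y,\eta)\le j\le m-(y,\eta)$. By \eqref{eq:string},
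\[
S(X)=\sum_{\eta\in\Phi_0}
\Big[c(\eta)+\big(m-(y,\eta)\big)p(\eta)-\big(m+(y,\eta)\big)p(-\eta)\Big]\eta
=2(g+mf-Qy),
\]
where we have replaced $\eta$ by $-\eta$ in the last term of the sum. The
inequality of the lemma is now strict, because $\beta\in X$ and
$\eps(t_\beta\beta)=-\eps(\beta)$. Since $(f,\alpha)=0$ and
$(Qy,\alpha)=(y,Q\alpha)=-k\lambda_\alpha$, it reads
\begin{equation}\label{eq:inside}
\eps(\alpha+k\delta)\,\big((g,\alpha)+k\lambda_\alpha\big)>0 .
\end{equation}
The auxiliary choices $y$ and $m$ have disappeared, and \eqref{eq:inside}
holds for every $\alpha+k\delta\in\Phi_F$.

\smallskip
\textbf{Step 3: Reading off $\Phi'$ and $w$.}
If $\lambda_\alpha$ were $0$, then $\eps(\alpha+k\delta)$ would be independent
of $k$ by \eqref{eq:inside}, giving $p(\alpha)=-p(-\alpha)$. But Step~1 gives
$p(\alpha)=p(t_\alpha\alpha)=p(-\alpha)$. So $\lambda_\alpha\ne0$.

Distinct eigenspaces of $Q$ are orthogonal, so $\lambda_\alpha$ is constant as
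$\alpha+k\delta$ ranges over a component of $\Phi_F$. Let $\Phi'$ be the union
of the components on which it is negative. Write $g=\sum_\lambda g_\lambda$,
where $g_\lambda$ lies in the $\lambda$-eigenspace of $Q$, and put
$x=\sum_{\lambda\ne0}g_\lambda/\lambda$. Then
$(g,\alpha)=\lambda_\alpha(x,\alpha)$, and \eqref{eq:inside} becomes
\[
\eps(\beta)\,\lambda_\alpha\,\beta(x)>0
\qquad\text{for all }\beta=\alpha+k\delta\in\Phi_F .
\]
In particular $x$ lies in an $F$-alcove, and by (A) this alcove contains
$wx_0$ for some $w\in W_F$. The last display and \eqref{eq:outside} say that
$\eps$ is the function \eqref{eq:sign}. Thus $B=B(F,\Phi',w)$.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:easy}
and~\ref{prop:hard}.

\begin{eg}
For the set \eqref{eq:example}, we find $f=(4,4,-4,-4)$ and $g=(3,1,-3,-1)$.
The operator $Q$ has eigenvalues $4$, $-4$ and $0$ on the vectors $e_1-e_2$,
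$e_3-e_4$ and $f$. So $\Phi_F$ has the two components
$\pm(e_1-e_2)+\ZZ\delta$ and $\pm(e_3-e_4)+\ZZ\delta$, and $\Phi'$ is the
second. The point $x=\frac14(1,-1,1,-1)$ has inner product $\frac12$ with both
$e_1-e_2$ and $e_3-e_4$. It therefore lies in the same $F$-alcove as $x_0$,
and $w=e$.
\end{eg}

\end{document}
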